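\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\title{Minimax Rates for Functionals of Density Level Sets\\ and the Limits of Bandwidth Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

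\begin{document}
\maketitle

\begin{abstract}
The excess mass, volume and surface area of a density level set are integrals over the set or its boundary, and so are the quantities that determine its optimal bandwidth. We find the minimax rates for estimating these integrals for a $\beta$-H\"older density on $\R^d$ with a regular level, with no condition linking $\beta$ to $d$. The exponent is the smallest of three: a one-dimensional exponent, a quadratic exponent, and a third that appears because the boundary itself is unknown. The bounds match up to constants in the first two regimes and up to a factor $n^{o(1)}$ in the third. It follows that the threshold for root-$n$ estimation of the excess mass is $\beta=\max\{(d+1)/4,\sqrt{d/2}\}$. For densities with four derivatives, the best relative error of a bandwidth selector for level sets is of order $n^{-\min\{2/9,\,8/(d+17)\}}$.
\end{abstract}

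\section{Introduction}

Let $X_1,\dots,X_n$ be a sample from a density $f$ on $\R^d$, $d\ge1$, and fix $c>0$. The level set of $f$ and its boundary are
\[
\cL=\{x: f(x)\ge c\},\qquad \cM=\{x: f(x)=c\}.
\]
These sets are basic objects in clustering (Rinaldo and Wasserman, 2010) and in the study of multimodality (M\"uller and Sawitzki, 1991; Polonik, 1995). What is finally reported is often a number computed from them, such as the excess mass $\int_{\cL}(f-c)$, the volume of $\cL$ or the area of $\cM$.

Numbers of this kind also govern the estimation of $\cL$ itself. Qiao (2020) showed that the excess risk of the kernel plug-in estimator of $\cL$ is asymptotically a weighted mean squared error along $\cM$. For a kernel of even order $\nu$, the scalar bandwidth minimizing the asymptotic risk is
\begin{equation}\label{hopt}
h_{\rm opt}=\Big(\frac{C\,b(f)}{n\,A(f)}\Big)^{1/(d+2\nu)},\quad
b(f)=\int_{\cM}\frac{d\sH}{\|\nabla f\|},\quad
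A(f)=\int_{\cM}\frac{(\sum_i\partial_i^\nu f)^2}{\|\nabla f\|}\,d\sH ,
\end{equation}
where $C$ is known and $\sH$ is surface measure. To choose the bandwidth one must therefore estimate two integrals over an unknown surface. For $\nu=2$ and $f$ with four derivatives, the selector of Qiao (2020) has relative error $O_p(n^{-2/\max\{9,d+6\}})$. For the bandwidth that minimizes the mean integrated squared error, lower bounds and optimal selectors have long been available (Hall and Marron, 1991; Hall et al., 1991). We know of no lower bound for level sets, and Qiao (2021) posed the minimax rate for surface integrals as an open problem.

We determine these rates. Suppose that $f$ is $\beta$-H\"older and $\nabla f\neq0$ on $\cM$. Consider the integral over $\cM$ of a nondegenerate smooth function of the derivatives of $f$ up to order $k$, where $1\le k<\beta$. We show that its minimax error is $n^{-\rho+o(1)}$, with
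\begin{equation}\label{intro}
\rho=(\beta-k)\,\min\Big\{\frac1{2\beta+1},\ \frac4{4\beta+d+1},\ \frac{\beta}{2\beta+d}\Big\}.
\end{equation}
The $o(1)$ is needed only when the third entry attains the minimum. Formulas of the same shape hold for the excess mass, the volume and the area (Theorem~\ref{examples}).

The three entries have different origins. The first is one-dimensional, because integration averages the noise along $\cM$ but not across it. The second comes from the quadratic part of the functional, which lives in a thin layer around $\cM$. The third comes from not knowing $\cM$. The surface can be located only to within $h^\beta$, where $h=n^{-1/(2\beta+d)}$, and a ripple in $f$ of that wavelength changes the $k$th derivatives by $(h^\beta)^{\beta-k}$. Even if the ripple is known exactly, the data cannot tell whether $\cM$ follows its crests or its troughs.

The closest earlier results concern the first regime. Qiao (2021) studies kernel estimators of surface integrals and obtains the rate $n^{-\beta/(2\beta+1)}$ for a known integrand when $\beta\ge d+1$. Chen and Gao (2026) prove that this rate is a lower bound for weighted volumes and areas, and attain it for weighted volumes in regression under further smoothness conditions. Our first lower bound in these two cases is therefore theirs. We identify the range of $(\beta,d)$ in which it can be attained, find the rate outside that range, and allow integrands that depend on derivatives. Butucea et al. (2007) study the excess mass without assuming a regular level, and Cuevas et al. (2007) estimate areas in a different sampling model. Bandwidth selectors for level sets and highest density regions are also given by Samworth and Wand (2010) and Doss and Weng (2018).

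Several tools come from the theory of functionals that do not involve a surface. The quadratic regime has its counterpart in Bickel and Ritov (1988) and Birg\'e and Massart (1995). Taylor expansions estimated from independent subsamples appear in Nemirovski (2000) and Koltchinskii and Li (2023). Keeping only some combinations of resolutions in a higher-order term is an idea of Kerkyacharian and Picard (1996) and Robins et al. (2008). Priors with matching moments were used by Lepski et al. (1999) and Cai and Low (2011).

Section 2 sets up the notation and a calculus for integrals over moving surfaces. Section 3 gives the assumptions, the general upper and lower bounds (Theorems~\ref{upper} and~\ref{lower}), the rates for particular functionals (Theorem~\ref{examples}) and the result on bandwidth selection (Theorem~\ref{bandwidth}). Section 4 discusses what remains open. The proofs are in Section 5, and one auxiliary lemma is in the appendix.

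\section{Notation and some geometric concepts}

We write $\sH$ for the $(d-1)$-dimensional Hausdorff measure and $\mathcal B_x(t)$ for the closed ball with center $x$ and radius $t$. The H\"older norm $\|u\|_\beta$ is the largest of the supremum norms of the derivatives of order less than $\beta$ and the H\"older constants, with exponent $\beta-\lceil\beta\rceil+1$, of those of order $\lceil\beta\rceil-1$. The vector $J^ku(x)=(\partial^\alpha u(x))_{|\alpha|\le k}$ is the $k$-jet of $u$ at $x$. Constants implied by $\lesssim$ and $\asymp$ do not depend on $n$ or $f$, and $n$ is always assumed large.

Fix a closed ball $\cX$. For a function $u$ on $\cX$ let $\cL_u=\{u\ge c\}$ and $\cM_u=\{u=c\}$. For $k\ge1$ define the open set
\[
\cU_k=\{u\in C^k(\cX):\ u<c\text{ on }\partial\cX,\ \ \nabla u\ne0\text{ on }\cM_u\}.
\]
For smooth $u\in\cU_k$ and smooth $F$, put $\cD_uF=-\dv(F\nabla u/\|\nabla u\|^2)$ and
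\begin{equation}\label{Il}
I_{-1}(u;F)=\int_{\cL_u}F\,dx,\qquad I_l(u;F)=\int_{\cM_u}\frac{\cD_u^{\,l}F}{\|\nabla u\|}\,d\sH\quad(l\ge0).
\end{equation}
For $l\ge0$, $F$ need only be defined near $\cM_u$. These integrals obey the rule
\begin{equation}\label{rule}
\frac{d}{dt}I_l(u+tg;F)=I_{l+1}(u+tg;gF),\qquad l\ge-1 .
\end{equation}
To see this, let $\Theta$ be a mollified indicator of $[0,\infty)$. Integration by parts and the coarea formula show that $\int\Theta^{(l+1)}(u+tg-c)F\,dx$ tends to $I_l(u+tg;F)$, locally uniformly in $t$, as the mollification is removed. Now differentiate under the integral sign.

For a functional $T$ on $\cU_k$, $T^{(m)}(u)[g_1,\dots,g_m]$ denotes the mixed derivative of $T(u+\sum_it_ig_i)$ at $t=0$. It is symmetric in the $g_i$. We write $T'$ and $T''$ for $m=1,2$.

\section{Main results}

\subsection{Assumptions and their discussion}

The following assumptions are used for the upper bound.

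\begin{itemize}
\item[\bf(F1)] $\cF$ is the class of densities $f$ on $\R^d$ such that $\|f\|_\beta\le\Lambda$, $f\le c-\eta$ outside the interior of $\cX$, and $\|\nabla f\|\ge\eta$ on $\{|f-c|\le\eta\}$. Here $\Lambda,\eta>0$ are fixed.

\item[\bf(G1)] $T:\cU_k\to\R$ is continuous and has \emph{order} $(a,k)$, where $-1\le a\le k<\beta$ are integers and $k\ge1$. This means one of two things. Either $(a,k)=(-1,1)$ and $T(u)=\int_{\cL_u}(u-c)\,dx$, so that $T'(u)[g]=I_{-1}(u;g)$. Or $a\ge0$ and, for all smooth $u\in\cU_k$ and smooth $g$,
\[
T'(u)[g]=\sum_{l\ge0,\ l+|\alpha|\le a}I_l\big(u;\ \varphi_{l\alpha}(\cdot,J^ku)\,\partial^\alpha g\big),
\]
where the $\varphi_{l\alpha}$ are $C^\infty$ functions of $x$ and of jets with nonzero gradient.

\item[\bf(K1)] $K\in C_c^\infty(\R^d)$ has integral one, and its moments of orders $1,\dots,\lceil\beta\rceil$ vanish.
\end{itemize}
The number $a_m=a+(m-1)k$ bounds the total number of derivatives in $T^{(m)}$. If $k=2$ and every $\varphi_{l\alpha}$ is affine in the second derivatives, we speak of the \emph{affine case} and take instead $a_1=a$ and $a_m=a+m$ for $m\ge2$.

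The lower bounds need one density at which these orders are attained.
\begin{itemize}
\item[\bf(F2)] There is a $C^\infty$ density $f_0$ with $\cM_{f_0}\ne\emptyset$ that satisfies (F1) with $\Lambda/2$ and $2\eta$ in place of $\Lambda$ and $\eta$.

\item[\bf(G2)] The function $\sigma=\sum_{l+|\alpha|=a}(-1)^l\varphi_{l\alpha}(\cdot,J^kf_0)(\nabla f_0)^\alpha$ is not identically zero on $\cM_{f_0}$. For $a=-1$ we set $\sigma=-1$.

\item[\bf(G3)$_m$] There are $x_0\in\cM_{f_0}$ and $\psi\in C_c^\infty(\R^d)$ with $\int\psi=0$ such that, with $\psi_{x,r}=\psi((\cdot-x)/r)$, the quantity $r^{a_m-d+1}\,T^{(m)}(f_0)[\psi_{x,r},\dots,\psi_{x,r}]$ has a nonzero limit as $r\to0$ and $x\to x_0$ in $\cM_{f_0}$.
\end{itemize}

\begin{remark}\label{list}
Rule \eqref{rule} verifies (G1) for the usual functionals. Below, $w$ is a known smooth weight.
\begin{itemize}
\item[a)] The \emph{excess mass} has order $(-1,1)$.
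\item[b)] The \emph{volume} $\int_{\cL_u}w\,dx$ has $T'(u)[g]=I_0(u;wg)$ and order $(0,1)$.
\item[c)] The \emph{area} $\int_{\cM_u}w\,d\sH$ has $T'(u)[g]=-I_0\big(u;g\dv(w\nabla u/\|\nabla u\|)\big)$. It has order $(0,2)$ and falls under the affine case.
\item[d)] The \emph{surface integral} $\int_{\cM_u}\Phi(x,J^ku)\,d\sH$, with $\Phi$ smooth and $k\ge1$, equals $I_0(u;\varphi)$ for $\varphi=\Phi\|\nabla u\|$. Hence $T'(u)[g]=I_1(u;\varphi g)+I_0(u;D\varphi[J^kg])$, where $D$ acts on the jet variables. The order is $(k,k)$.
\end{itemize}
In d), let $\bn=\nabla f_0(x)/\|\nabla f_0(x)\|$ and add $t\bn^\alpha$ to each entry of $J^kf_0(x)$ with $|\alpha|=k$. We denote the first two derivatives of $\Phi$ with respect to $t$, at $t=0$, by $\Phi_1(x)$ and $\Phi_2(x)$.
\end{remark}

\subsection{Minimax rates for functionals of the level set}

Let $R_n=\inf_{\wh T}\sup_{f\in\cF}\E_f|\wh T-T(f)|$, the infimum being over all estimators. Define
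\begin{equation}\label{rho}
\rho_m=\frac{m(m\beta-a_m)}{m(2\beta+d)-d+1}\quad(m=1,2,\dots),\qquad \rho_\infty=\frac{\beta(\beta-a)}{2\beta+d}.
\end{equation}
The exponent $\rho_\infty$ is a separate quantity; the sequence $\rho_m$ tends to infinity. The corresponding scales are
\[
h=n^{-1/(2\beta+d)},\qquad \delta_m=n^{-m/(m(2\beta+d)-d+1)}\le h .
\]
Thus $n^{-\rho_m}=\delta_m^{m\beta-a_m}$ and $n^{-\rho_\infty}=(h^\beta)^{\beta-a}$.

We now construct the estimator. Fix $0<\epsilon<\beta-1$ and set
\[
\epsilon'=\min\{\epsilon,\beta-k\},\qquad M=\lceil2(2\beta+d)/\epsilon'\rceil,\qquad \delta=\max\{\delta_1,h^{\beta-\epsilon}\}.
\]
Let $r_j=2^{-j}h$, and let $J$ be the largest integer with $r_J\ge\delta$. Divide the sample into $M+1$ parts of equal size, numbered from $0$. Let $\wh f^{(i)}_r$ be the kernel estimator computed from part $i$ with kernel $K_r=r^{-d}K(\cdot/r)$. The pilot is $\wh f=\wh f^{(0)}_h$, and the corrections are
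\[
\wh\Delta_0^{(i)}=\wh f_h^{(i)}-\wh f,\qquad \wh\Delta_j^{(i)}=\wh f^{(i)}_{r_j}-\wh f^{(i)}_{r_{j-1}}\quad(j\ge1).
\]
For $\bj=(j_1,\dots,j_m)\in\{0,\dots,J\}^m$ define
\[
\omega(\bj)=\big(\min_ir_{j_i}\big)^{(d-1)/2}\prod_{i=1}^m(h/r_{j_i})^{\beta+d/2}.
\]
This is the ratio of noise to signal in the term of the Taylor expansion with resolutions $\bj$. We keep a term exactly when the ratio is at most one:
\begin{equation}\label{est}
\wh T=T(\wh f)+\sum_{m=1}^M\frac1{m!}\sum_{\bj:\ \omega(\bj)\le1}T^{(m)}(\wh f)\big[\wh\Delta^{(1)}_{j_1},\dots,\wh\Delta^{(m)}_{j_m}\big].
\end{equation}
If $\wh f\notin\cU_k$, put $\wh T=0$. The class $\cF$ is relatively compact in $\cU_k$, so $T(\cF)$ is bounded. We finally project $\wh T$ onto a fixed bounded interval containing $T(\cF)$ in its interior.

\begin{theorem}\label{upper}
Under (F1), (G1) and (K1),
\[
\sup_{f\in\cF}\E_f|\wh T-T(f)|\lesssim n^{-1/2}+\max_{m\ge1}n^{-\rho_m}+n^{-\rho_\infty+\epsilon}.
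\]
\end{theorem}

Each term is necessary when the functional is nondegenerate.

\begin{theorem}\label{lower}
Assume (F1), (F2), (G1) and (G2). Then, for every $\epsilon>0$,
\[
R_n\gtrsim n^{-1/2}+n^{-\rho_1}+n^{-\rho_\infty-\epsilon}.
\]
If (G3)$_m$ holds for some $m\ge2$, then also $R_n\gtrsim n^{-\rho_m}$. These bounds remain true when $\cF$ is intersected with any $C^k$ neighborhood of $f_0$.
\end{theorem}

For the functionals of Remark~\ref{list} the exponents with $m\ge3$ play no role, and the two theorems give the following answer.

\begin{theorem}\label{examples}
Assume (F1) and (F2). For the volume, suppose that $w\not\equiv0$ on $\cM_{f_0}$. For the area, suppose that $d\ge2$ and that neither $w$ nor $\dv(w\nabla f_0/\|\nabla f_0\|)$ vanishes identically on $\cM_{f_0}$. For a surface integral, suppose the same of $\Phi_1$ and $\Phi_2$. Let $\rho$ be the smallest of the three exponents in the relevant row:
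\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{ll|ccc}
\text{excess mass}&\beta>1&\dfrac12&\dfrac{4\beta}{4\beta+d+1}&\dfrac{\beta(\beta+1)}{2\beta+d}\\
\text{volume}&\beta>1&\dfrac{\beta}{2\beta+1}&\dfrac{4\beta-2}{4\beta+d+1}&\dfrac{\beta^2}{2\beta+d}\\
\text{area}&\beta>2&\dfrac{\beta}{2\beta+1}&\dfrac{4\beta-4}{4\beta+d+1}&\dfrac{\beta^2}{2\beta+d}\\
\text{surface integral}&\beta>k&\dfrac{\beta-k}{2\beta+1}&\dfrac{4(\beta-k)}{4\beta+d+1}&\dfrac{\beta(\beta-k)}{2\beta+d}
\end{array}
\]
Then $R_n=n^{-\rho+o(1)}$. If the last exponent is larger than $\rho$, then $R_n\asymp n^{-\rho}$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[a)] The conditions for the volume and the area hold when $w\equiv1$, because a compact hypersurface cannot have zero mean curvature everywhere. For the area the last exponent always exceeds the second, so the order is always exact.
\item[b)] The rate $n^{-\beta/(2\beta+1)}$ is attainable for the area if and only if $4\beta^2-(d+5)\beta\ge4$. For the volume it is attainable if $4\beta^2-(d+1)\beta\ge2$ and $2\beta^2-\beta>d$, and not if either inequality is strictly reversed.
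\item[c)] The third regime occurs already in the plane. For the volume with $d=2$ and $\beta=1.1$, the three exponents are about $0.344$, $0.324$ and $0.288$.
\item[d)] The probability content of $\cL$ is $c$ times the volume plus the excess mass. The excess mass has the larger exponent, so the probability content has the rate of the volume.
\end{itemize}
\end{remark}

Qiao (2020) measures the quality of a set estimator by the excess mass that it loses. The first row of the table says when the maximal excess mass can be estimated at the parametric rate. Above that threshold we also have asymptotic normality.

\begin{corollary}\label{clt}
Let $T$ be the excess mass, $\beta>1$ and $\beta_*=\max\{(d+1)/4,\sqrt{d/2}\}$, and assume (F1) and (F2). If $\beta<\beta_*$, then $\sqrt nR_n\to\infty$. If $\beta>\beta_*$, there is an estimator such that, for every $f\in\cF$,
\[
\sqrt n\,\big(\wh T-T(f)\big)\to N\big(0,P(1-P)\big)\quad\text{in distribution},\qquad P=\int_{\cL}f .
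\]
\end{corollary}

\subsection{Optimal rates for bandwidth selection}

We return to the bandwidth $h_{\rm opt}=h_{\rm opt}(f)$ in \eqref{hopt}. It is defined when $A(f)>0$, so we work on $\cF^+=\{f\in\cF:A(f)\ge\eta\}$.

\begin{theorem}\label{bandwidth}
Let $\nu\ge2$ be even and $\beta>\nu$. Assume (F1) and (F2), with $A(f_0)>\eta$. Let $\rho$ be given by \eqref{intro} with $k=\nu$. Then
\[
\inf_{\wh h}\sup_{f\in\cF^+}\E_f\Big|\frac{\wh h}{h_{\rm opt}(f)}-1\Big|=n^{-\rho+o(1)}.
\]
The left-hand side is of exact order $n^{-\rho}$ if the third entry in \eqref{intro} does not attain the minimum, and in particular whenever $\beta\ge4$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[a)] For $\nu=2$ and $\beta=4$, the best relative error is $n^{-2/9}$ for all $d\le19$ and $n^{-8/(d+17)}$ for $d\ge19$. The rate $n^{-2/\max\{9,d+6\}}$ of Qiao (2020) is thus optimal for $d\le3$, and can be improved by a power of $n$ for every $d\ge4$.
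\item[b)] We always have $\rho<1/2$. Root-$n$ bandwidth selection, which is possible for the mean integrated squared error (Hall et al., 1991), is impossible for level sets at every finite smoothness.
\item[c)] The optimal bandwidth vector of Qiao (2020) is, under the nondegeneracy condition given there, a smooth function of finitely many surface integrals with $k\le\nu$. The upper bound therefore holds for it as well, in probability.
\end{itemize}
\end{remark}

\section{Discussion}

We have found the minimax exponents for the standard functionals of a regular level set, and with them the best accuracy of bandwidth selection. The one-dimensional rate suggested by the first variation is correct only when the density is smooth enough for its dimension. Below that point the rate is set by the quadratic term or by the uncertainty in the position of the boundary.

Several questions are left open. In the third regime we have not identified the factor $n^{o(1)}$, and we have not treated the area for $\beta\le2$. The estimator uses the value of $\beta$, so the cost of adaptation is unknown. It also uses many subsamples and high derivatives of $T$. It shows what can be attained, and we make no claim about its performance at moderate sample sizes.

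\section{Proofs}

Fix $\beta'\in(k,\beta)$. We call a smooth function $u$ on $\cX$ \emph{$r$-regular}, $0<r\le1$, if
\begin{itemize}
\item $\|u\|_{\beta'}\lesssim1$ and $u\le c-\eta/2$ on $\partial\cX$;
\item $\|\nabla u\|\ge\eta/2$ on $\{|u-c|\le\eta/2\}$;
\item $\|\partial^\alpha u\|_\infty\lesssim r^{k-|\alpha|}$ for $|\alpha|\ge k$.
\end{itemize}
Only finitely many $\alpha$ are ever needed. An $r$-regular function is $r'$-regular for $r'\le r$. On balls of a fixed small radius, $\cM_u$ is contained in a Lipschitz graph with bounded constant, so
\begin{equation}\label{areabound}
\sH(\cM_u\cap\mathcal B_x(t))\lesssim t^{d-1}\qquad\text{for all }x\text{ and }t>0 .
\end{equation}

\begin{lemma}\label{rep}
Assume (G1). Let $u$ be $r$-regular and $m\ge1$, with $m\ge2$ if $a=-1$. Then $T^{(m)}(u)[g_1,\dots,g_m]$ is a sum of a bounded number of terms
\begin{equation}\label{term}
\int_{\cM_u}\Psi(x)\prod_{i=1}^m\partial^{\alpha_i}g_i(x)\,d\sH(x),
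\end{equation}
where $\Psi(x)$ depends only on $x$ and on the derivatives of $u$ at $x$. For each term there are a set $S\subset\{2,\dots,m\}$ and integers $k_i\le k$ such that, for all $s_1,\dots,s_m\in[r,1]$,
\begin{equation}\label{B}
\|\Psi\|_\infty\prod_{i=1}^ms_i^{\beta-|\alpha_i|}\lesssim B:=\frac{s_1^\beta}{r^a}\ \prod_{i\in S}\frac{s_i^\beta}{r}\prod_{i\ge2,\,i\notin S}s_i^{\beta-k_i}.
\end{equation}
In the affine case at most one $k_i$ equals $2$. In particular, if $\|\partial^\alpha g\|_\infty\lesssim r^{\beta-|\alpha|}$ for all $\alpha$, then
\begin{equation}\label{diag}
|T^{(m)}(u)[g,\dots,g]|\lesssim r^{m\beta-a_m}\,\sH(\cM_u\cap\supp g).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $T'(u+t_2g_2+\dots+t_mg_m)[g_1]$ once in each $t_i$. By \eqref{rule}, the derivative in $t_i$ does one of two things. It raises $l$ by one and multiplies the integrand by $g_i$, or it acts on $\varphi_{l\alpha}$ and produces a derivative $\partial^{\gamma_i}g_i$ of order $k_i\le k$. Let $S$ collect the indices of the first kind. We obtain a sum of terms
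\[
I_{l+|S|}\Big(u;\ \widetilde\varphi(\cdot,J^ku)\,\partial^\alpha g_1\prod_{i\in S}g_i\prod_{i\ge2,\,i\notin S}\partial^{\gamma_i}g_i\Big),
\]
with $\widetilde\varphi$ a partial derivative of $\varphi_{l\alpha}$. For the excess mass, $l=-1$, $\alpha=0$ and $S=\{2,\dots,m\}$. In the affine case $\widetilde\varphi=0$ if two of the $k_i$ equal $2$.

Now expand $\cD_u^{\,l+|S|}$. This distributes at most $l+|S|$ further derivatives among the $g_i$ and among coefficients that are smooth functions of $(x,J^ku)$. A derivative falling on $g_i$ multiplies the left side of \eqref{B} by $1/s_i\le1/r$. A derivative falling on a coefficient costs a factor of order at most $1/r$, by $r$-regularity. Since $r^{-l}s_1^{-|\alpha|}\le r^{-a}$, this proves \eqref{B}. Taking all $s_i=r$ gives \eqref{diag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Put $\xi_n=n^{-1/2}+\delta^{\beta-a}+\max_mn^{-\rho_m}$. Since $\delta^{\beta-a}\le n^{-\rho_1}+n^{-\rho_\infty+\epsilon}$, it suffices to bound the risk by a multiple of $\xi_n$. We will use
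\begin{equation}\label{hsmall}
h^{\beta-a+(d-1)/2}=n^{-1/2}h^{-a-1/2}\le n^{-1/2}+n^{-\rho_1},
\end{equation}
which holds because $\delta_1\le h\le1$ and $n^{-\rho_1}=n^{-1/2}\delta_1^{-a-1/2}$.

\emph{Step 1. Reduction to a finite expansion.}
Let $f_r=K_r*f$, $\Delta_0=f_h-\wh f$ and $\Delta_j=f_{r_j}-f_{r_{j-1}}$ for $j\ge1$. By (K1) and Taylor's theorem,
\begin{equation}\label{Dj}
\|\partial^\alpha\Delta_j\|_\infty\lesssim r_j^{\beta-|\alpha|}\qquad(j\ge1),
\end{equation}
and every function on the segment from $f_{r_{j-1}}$ to $f_{r_j}$ is $r_j$-regular. If $a\ge0$, \eqref{diag} with $m=1$ gives $|T(f_{r_j})-T(f_{r_{j-1}})|\lesssim r_j^{\beta-a}$.

The same bound holds for $a=-1$. Indeed,
\[
K_r-K_{2r}=\dv\int_r^{2r}xK_s(x)\,\frac{ds}{s},
\]
and the moments of $xK(x)$ of order less than $\beta$ vanish. So $\Delta_j$ is the divergence of a field of size $O(r_j^{\beta+1})$, and $|I_{-1}(u;\Delta_j)|\lesssim r_j^{\beta+1}$ by the divergence theorem and \eqref{areabound}. Summing over $j>J$ and using the continuity of $T$, we get in all cases
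\begin{equation}\label{trunc}
|T(f)-T(f_{r_J})|\lesssim\delta^{\beta-a}.
\end{equation}

The variance of $\partial^\alpha\wh f(x)$ is $O(n^{-1}h^{-d-2|\alpha|})=O(h^{2\beta-2|\alpha|})$. Bernstein's inequality on a polynomially fine grid in $\cX$ shows that, with probability at least $1-1/n$,
\begin{equation}\label{D0}
\sup_{\cX}|\partial^\alpha\Delta_0|\lesssim h^{\beta-|\alpha|}\sqrt{\log n}
\end{equation}
for all the $\alpha$ that we need. Since $\wh T$ is bounded, the complementary event contributes $O(1/n)$ to the risk. From now on we condition on a pilot satisfying \eqref{D0}. Then $\wh f$ is $h$-regular, and the segment from $\wh f$ to $f_{r_J}=\wh f+\sum_{j\le J}\Delta_j$ consists of $r_J$-regular functions.

Whenever $r\ge\delta$ and $s_i\le h$, each factor of $B$ with $i\ge2$ is small:
\begin{equation}\label{small}
s_i^\beta/r\le h^{\epsilon'},\qquad s_i^{\beta-k_i}\le h^{\epsilon'}.
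\end{equation}
Expand $T(f_{r_J})$ around $\wh f$ to order $M$. By Lemma~\ref{rep} with $r=r_J$, the remainder is at most a power of $\log n$ times $\delta^{-k}h^{\epsilon'M}\le n^{-3/2}$. Write $Y_{\bj}=T^{(m)}(\wh f)[\wh\Delta^{(1)}_{j_1},\dots,\wh\Delta^{(m)}_{j_m}]$. By independence, $\E Y_{\bj}=T^{(m)}(\wh f)[\Delta_{j_1},\dots,\Delta_{j_m}]$. Hence, before the final projection,
\begin{equation}\label{decomp}
\wh T-T(f_{r_J})=\sum_{m=1}^M\frac1{m!}\Big\{\sum_{\omega(\bj)\le1}(Y_{\bj}-\E Y_{\bj})-\sum_{\omega(\bj)>1}\E Y_{\bj}\Big\}+O(1/n).
\end{equation}
The projection can only reduce the distance to $T(f)$.

\emph{Step 2. The mean and variance of one term.}
By the symmetry of $T^{(m)}$ we may assume $j_1\ge\dots\ge j_m$. Put $s_i=r_{j_i}$ and $\omega_i=(h/s_i)^{\beta+d/2}\ge1$. Apply Lemma~\ref{rep} with $u=\wh f$ and $r=s_1$, leaving aside the case $a=-1$, $m=1$. Let $Y$ be one of the resulting terms \eqref{term} of $Y_{\bj}$, and let $B(\bj)$ be its bound \eqref{B}. We claim that
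\begin{equation}\label{block}
|\E Y|\lesssim\ell_{\bj}B(\bj),\qquad \operatorname{Var}(Y)^{1/2}\lesssim\ell_{\bj}B(\bj)\,\omega(\bj),
\end{equation}
where $\ell_{\bj}=1$ if $j_m\ge1$ and $\ell_{\bj}=(\log n)^{m/2}$ otherwise. For $m=1$ the variance bound holds without $\ell_{\bj}$.

The first inequality follows from \eqref{Dj} and \eqref{D0}. For the second, let $Z_i=\partial^{\alpha_i}(\wh\Delta^{(i)}_{j_i}-\Delta_{j_i})$. These fields are independent and centered, and
\[
|\E Z_i(x)Z_i(y)|\lesssim\frac{s_i^{-d}\,\mathbf 1(\|x-y\|\le Cs_i)+1}{n\,s_i^{2|\alpha_i|}} .
\]
As $(ns_i^d)^{-1}=s_i^{2\beta}\omega_i^2$, this is $O(s_i^{2\beta-2|\alpha_i|}\omega_i^2)$. By \eqref{areabound}, its integral over $\cM_{\wh f}\times\cM_{\wh f}$ obeys the same bound with the extra factor $s_i^{d-1}$.

Now $Y-\E Y$ is the sum, over nonempty $U\subset\{1,\dots,m\}$, of
\[
Y_U=\int_{\cM_{\wh f}}\Psi\prod_{i\in U}Z_i\prod_{i\notin U}\partial^{\alpha_i}\Delta_{j_i}\,d\sH .
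\]
Let $q=\min U$. In $\E Y_U^2$ use the integrated covariance bound for $Z_q$ and the pointwise bound for the other $Z_i$. This gives
\[
\E Y_U^2\lesssim\ell_{\bj}^2B(\bj)^2\,s_q^{d-1}\prod_{i\in U}\omega_i^2 .
\]
If $q=1$, then $s_q^{d-1}\prod_{i\in U}\omega_i^2\le\omega(\bj)^2$. If $q>1$ the same is true, because $s_q^{d-1}\le h^{d-1}\le s_1^{d-1}\omega_1^2$. This proves \eqref{block}. When $m=1$ no factor $\Delta_0$ appears in $Y_U$, so there is no logarithm.

\emph{Step 3. Summation.}
For $m=1$ we have $\omega(j)=n^{-1/2}r_j^{-\beta-1/2}\le1$, because $r_j\ge\delta_1$. So all first-order terms are kept. If $a\ge0$, their standard deviations sum to at most a multiple of
\[
\sum_{j\le J}n^{-1/2}r_j^{-a-1/2}\lesssim n^{-\rho_1}.
\]
If $a=-1$, they add up to $\int_{\cL_{\wh f}}(\wh f^{(1)}_{r_J}-\wh f)$. Its random part is an average of independent variables bounded by $\|K\|_1$, so its variance is $O(1/n)$.

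Let $m\ge2$. By \eqref{decomp} and \eqref{block}, it remains to show that
\begin{equation}\label{sum}
\sum_{\bj}\ell_{\bj}\,e(\bj)\lesssim\xi_n,\qquad e(\bj)=B(\bj)\min\{1,\omega(\bj)\},
\end{equation}
where $\bj$ runs over the lattice points of the simplex $J\ge j_1\ge\dots\ge j_m\ge0$.

Allow real $\bj$. Both $\log B$ and $\log\omega$ are affine on the simplex. The hyperplane $\omega=1$ therefore cuts it into at most two polytopes, on each of which $\log e$ is affine. The vertices of the simplex are the points $(J,\dots,J,0,\dots,0)$, including the origin. Any other vertex of the two polytopes lies on an edge of the simplex and has $\omega=1$. So there are three kinds of vertices.
\begin{itemize}
\item[(i)] Vertices with $j_1=J$. By \eqref{small}, $e\le B\lesssim\delta^{\beta-a}h^{\epsilon'}$.
\item[(ii)] The origin. By \eqref{small} and \eqref{hsmall}, $e\le h^{\beta-a+(d-1)/2}h^{\epsilon'}\lesssim\xi_nh^{\epsilon'}$.
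\item[(iii)] Points $(t,\dots,t,0,\dots,0)$ with $p$ nonzero entries and $\omega=1$. Here $s_1=\dots=s_p=\delta_p$. The first $p$ factors of $B$ multiply to at most $\delta_p^{p\beta-a_p}$, so $e\le n^{-\rho_p}h^{\epsilon'(m-p)}$.
\end{itemize}
Thus $e\lesssim\xi_nh^{\epsilon'}$ at every vertex, with the possible exception of one vertex $\bj^*$, of kind (iii) with $p=m$. There $e\le\xi_n$.

Write $\bj$ as a convex combination of the vertices of its polytope, and let $\theta$ be the total weight on vertices other than $\bj^*$. Then $e(\bj)\lesssim\xi_nh^{\epsilon'\theta}$. If $j_m=0$, or if there is no exceptional vertex, then $\theta=1$. There are only $O((\log n)^m)$ lattice points, so such terms contribute $o(\xi_n)$ to \eqref{sum}. For the other terms $\ell_{\bj}=1$ and $\|\bj-\bj^*\|\lesssim\theta\log n$. Hence $e(\bj)\lesssim\xi_n2^{-c'\|\bj-\bj^*\|}$ for some $c'>0$, which is summable. This proves \eqref{sum}, and the theorem follows from \eqref{trunc}.
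\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
We apply Lemma~\ref{priors} of the appendix three times. All perturbations of $f_0$ below have integral zero, lie near $\cM_{f_0}$, tend to zero in $C^k$, and have $\|\cdot\|_\beta$ at most $\Lambda/2$ when the constants $\tau,\tau'$ are small. By (F2), the perturbed functions belong to $\cF$.

\emph{Step 1. A thin layer.}
Take $x_0\in\cM_{f_0}$ with $\sigma(x_0)\ne0$. Let $\chi\ge0$ be a smooth cutoff, equal to one near $x_0$ and supported in a small ball on which $\sigma$ has constant sign and $\nabla f_0\ne0$. For $\Gamma\in C_c^\infty(\R)$ define
\[
G_r=r^{\beta+1}\dv\Big\{\frac{\chi\nabla f_0}{\|\nabla f_0\|^2}\,\Gamma\Big(\frac{f_0-c}r\Big)\Big\}.
\]
Then $\int G_r=0$, $\|\partial^\alpha G_r\|_\infty\lesssim r^{\beta-|\alpha|}$ and $\|G_r\|_2^2\lesssim r^{2\beta+1}$. The leading part of $G_r$ is $r^\beta\chi\,\Gamma'((f_0-c)/r)$.

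Suppose that $u$ is $s$-regular, $r=o(s)$ and $u\to f_0$ in $C^k$. Then
\begin{equation}\label{layer}
T'(u)[G_r]=r^{\beta-a}\int_{\cM_u}\Big\{\frac{\chi\,\sigma}{\|\nabla f_0\|}\,\Gamma^{(a+1)}\Big(\frac{f_0-c}r\Big)+o(1)\Big\}\,d\sH .
\end{equation}
The $o(1)$ is uniform, and the integrand at $x$ involves $u$ only through its derivatives at $x$. For $a\ge0$, \eqref{layer} follows from (G1) and \eqref{Il}. A derivative falling on $\Gamma$ gives a factor $1/r$, and any other derivative gives $O(1/s)$. In the leading term $\partial^\alpha$ contributes $(\nabla f_0)^\alpha r^{-|\alpha|}$ and each $\cD_u$ contributes $-(1+o(1))/r$. For $a=-1$, \eqref{layer} is the divergence theorem.

Choose $\Gamma^{(a+1)}(0)=1$. By \eqref{layer} with $u=f_0$, $|T'(f_0)[G_r]|\asymp r^{\beta-a}$ for small $r$. By \eqref{diag}, the second-order term is $O(r^{2\beta-a_2})=o(r^{\beta-a})$. Apply Lemma~\ref{priors} with $L=N=1$, $f_*=f_0$ and $g_1=\tau G_{\delta_1}$. Since $n\delta_1^{2\beta+1}=1$, it gives $R_n\gtrsim n^{-\rho_1}$. With $g_1=\tau n^{-1/2}G_r$ and $r$ small but fixed, it gives $R_n\gtrsim n^{-1/2}$. By \eqref{hsmall} we now have
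\begin{equation}\label{absorb}
h^{\beta-a+(d-1)/2}\lesssim R_n .
\end{equation}

\emph{Step 2. The exponent $\rho_m$.}
Let $x_0$ and $\psi$ be as in (G3)$_m$, and put $r=\delta_m$. Choose $N\asymp r^{1-d}$ points $x_i\in\cM_{f_0}$ in a small fixed neighborhood of $x_0$, so that the functions $g_i=\tau r^\beta\psi_{x_i,r}$ have disjoint supports. Take $f_*=f_0$ and $L=m$. Then
\[
N(n\|g_i\|_2^2)^m\lesssim\tau^{2m}r^{1-d}(nr^{2\beta+d})^m=\tau^{2m},
\]
so Lemma~\ref{priors} applies. In its notation, \eqref{diag} and \eqref{areabound} give
\[
\mathsf D^mT_i=T^{(m)}(f_0)[g_i,\dots,g_i]+O\big(r^{d-1+(m+1)\beta-a_{m+1}}\big).
\]
The main terms have a common sign and order $r^{d-1+m\beta-a_m}$. The errors are smaller by a factor $O(r^{\beta-k})$. Hence $|\sum_i\mathsf D^mT_i|\gtrsim n^{-\rho_m}$.

Also $|T_i(\theta)|\lesssim r^{d-1+\beta-a}$, by \eqref{diag} if $a\ge0$ and by $\|g_i\|_1\lesssim r^{\beta+d}$ if $a=-1$. The variance term in the lemma is thus $O(r^{\beta-a+(d-1)/2})$, which is $O(R_n)$ by \eqref{absorb}. We conclude that $R_n\gtrsim n^{-\rho_m}$.

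\emph{Step 3. The exponent $\rho_\infty$.}
We place a known ripple along $\cM_{f_0}$, and move the boundary across it by perturbations too weak to be detected. Return to the point $x_0$ of Step 1. Let $L$ be a large integer, and set
\[
s=h^{1+\epsilon},\qquad r=\tau s^\beta .
\]
Choose $\Gamma$ so that $\Gamma^{(a+1)}(t)=\cos(\pi t)$ on $[-L,0]$. Let $G=\tau'G_r$ and $f_*=f_0+G$.

Let $0\le\zeta\le1$ be smooth, supported in the unit ball and equal to one on the concentric ball of radius $\lambda<1$, where $\lambda^{d-1}\ge3/4$. Let $\bn_0$ be a unit normal to $\cM_{f_0}$ at $x_0$. Choose $N\asymp s^{1-d}$ points $x_i\in\cM_{f_0}$, at mutual distances at least $10s$, in a small fixed neighborhood of $x_0$. Define
\[
g_i(x)=r\Big\{\zeta\Big(\frac{x-x_i}s\Big)-\zeta\Big(\frac{x-x_i}s-3\bn_0\Big)\Big\}.
\]
The second bump only serves to make $\int g_i=0$. We have $N(n\|g_i\|_2^2)^L\lesssim s^{1-d}h^{\epsilon L(2\beta+d)}\to0$ if $L$ is large, so Lemma~\ref{priors} applies.

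For $\theta\in[0,L]$ put $u=f_0+\theta g_i$, which is $s$-regular. By Taylor's formula in the direction $G$,
\begin{align*}
T_i(\theta)=\{T(u)-T(f_0)\}&+\{T'(u)[G]-T'(f_0)[G]\}\\
&+\int_0^1(1-t)\{T''(u+tG)-T''(f_0+tG)\}[G,G]\,dt .
\end{align*}
The last two parts are differences of surface integrals whose surfaces and integrands agree outside $\mathcal B_{x_i}(4s)$. By Lemma~\ref{rep} and \eqref{areabound}, the third part is
\[
O(s^{d-1}r^{2\beta-a_2})=o(s^{d-1}r^{\beta-a}).
\]
By \eqref{diag}, the $L$th difference of the first part is $O(s^{d-1+L\beta-a_L})$. This too is $o(s^{d-1}r^{\beta-a})$ once $L\beta-a_L>\beta(\beta-a)$, which holds for large $L$.

For the second part use \eqref{layer} and the variable $z=(x-x_i)/s$. In this variable, $\cM_u$ and $\cM_{f_0}$ converge in $C^1$ on bounded sets to the tangent hyperplane $\Pi_i$ of $\cM_{f_0}$ at $x_i$, uniformly in $i$. They miss the second bump. On $\cM_u$ we therefore have exactly $(f_0-c)/r=-\theta\zeta(z)$. So the second part equals
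\[
\tau'r^{\beta-a}s^{d-1}\Big\{\frac{\sigma(x_i)}{\|\nabla f_0(x_i)\|}\int_{\Pi_i}\big(\cos(\pi\theta\zeta(z))-1\big)\,d\sH(z)+o(1)\Big\}.
\]
The $L$th difference of $\theta\mapsto\cos(\pi\theta\zeta)$ is $\operatorname{Re}(e^{\mathrm i\pi\zeta}-1)^L$. This vanishes outside the unit disc of $\Pi_i$ and is at most $2^L$ in absolute value. It equals $(-2)^L$ on at least three quarters of the disc. Its integral is therefore bounded away from zero, with a sign that does not depend on $i$. Consequently
\[
\Big|\sum_i\mathsf D^LT_i\Big|\gtrsim r^{\beta-a}\asymp n^{-(1+\epsilon)\rho_\infty}.
\]
Finally $|T_i(\theta)|\lesssim s^{d-1+\beta-a}$, so the variance term is again $O(R_n)$ by \eqref{absorb}. Thus $R_n\gtrsim n^{-(1+\epsilon)\rho_\infty}$ for every $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
The three columns of the table are $\min\{1/2,\rho_1\}$, $\rho_2$ and $\rho_\infty$. By Theorems~\ref{upper} and~\ref{lower}, it suffices to verify (G2) and (G3)$_2$, and to show that
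\begin{equation}\label{m3}
\rho_m\ge\min\{\rho_2,\rho_\infty\}\qquad(m\ge3).
\end{equation}

\emph{Step 1. Nondegeneracy.}
In the four cases, $\sigma$ equals $-1$, $w$, $-\dv(w\nabla f_0/\|\nabla f_0\|)$ and $\|\nabla f_0\|^{k+1}\Phi_1$. This gives (G2).

Let $x_0\in\cM_{f_0}$ and $p=\|\nabla f_0(x_0)\|$. Let $\bn$ be the unit vector along $\nabla f_0(x_0)$, and $\Pi=\bn^\perp$. The limit in (G3)$_2$ is found by keeping the terms with $a_2$ derivatives, freezing their coefficients at $x_0$ and integrating over $\Pi$. For the excess mass, the volume and the area it equals, respectively,
\[
\frac1p\int_\Pi\psi^2,\qquad -\frac{w(x_0)}{p^2}\int_\Pi\partial_{\bn}(\psi^2),\qquad \frac{w(x_0)}{p^2}\int_\Pi\|\nabla_\Pi\psi\|^2,
\]
where $\nabla_\Pi$ is the gradient along $\Pi$. For a surface integral,
\[
T''(u)[g,g]=I_2(u;\varphi g^2)+2I_1(u;gD\varphi[J^kg])+I_0(u;D^2\varphi[J^kg,J^kg]).
\]
Take $\psi(z)=(z\cdot\bn)^k\psi_0(z)/k!$ near $\Pi$. If $k\ge2$, only the last term carries $2k$ derivatives, and the limit is $\Phi_2(x_0)\int_\Pi\psi_0^2$. If $k=1$, all three terms contribute. Using primes for derivatives in the gradient variable along $\bn$, their sum is
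\[
\Big(\frac{2\varphi}{p^3}-\frac{2\varphi'}{p^2}+\frac{\varphi''}{p}\Big)\int_\Pi\psi_0^2=\Phi_2(x_0)\int_\Pi\psi_0^2 .
\]
In each case $x_0$ and $\psi$ can be chosen to make the limit nonzero. The condition $\int\psi=0$ is met by adding a bump away from $\Pi$.

\emph{Step 2. Proof of \eqref{m3}.}
Put $\gamma=(d-1)/(2\beta+d)<1$. Then $(2\beta+d)\rho_m=m(m\beta-a_m)/(m-\gamma)$. For the area and for surface integrals this is proportional to $m^2/(m-\gamma)$ when $m\ge2$, and hence increasing.

For the volume and the excess mass put $Q=\beta-1$ and $v=1-a\in\{1,2\}$, so that $m\beta-a_m=mQ+v$. Direct calculation shows that, for $m\ge3$, $\rho_m<\rho_2$ if and only if
\[
Q<Q_*=\frac{v\gamma}{2m-\gamma(m+2)},
\]
and that
\[
(2\beta+d)(\rho_m-\rho_\infty)=(m-1-v)Q-Q^2+\frac{\gamma(mQ+v)}{m-\gamma}.
\]
We check that the right-hand side is nonnegative for $0\le Q\le Q_*$. If $v=1$ or $m\ge4$, this follows from $Q_*\le1\le m-1-v$. If $v=2$ and $m=3$, the expression is concave in $Q$ and nonnegative at $0$. At $Q_*\le2$ it equals $2Q_*-Q_*^2\ge0$.
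\end{proof}

\begin{proof}[Proof of Corollary~\ref{clt}]
The second and third exponents for the excess mass exceed $1/2$ exactly when $\beta>(d+1)/4$ and $\beta>\sqrt{d/2}$, respectively. The case $\beta<\beta_*$ thus follows from Theorem~\ref{examples}.

Let $\beta>\beta_*$ and take $\epsilon$ small. Use \eqref{est}, giving $\lfloor n/\log n\rfloor$ observations to each part other than part 1, and the rest to part 1. This changes the bounds in the proof of Theorem~\ref{upper} by powers of $\log n$. By \eqref{m3} and \eqref{hsmall}, the bound \eqref{trunc} and the values of $e$ at all vertices in Step 3 are $O(n^{-1/2-\epsilon''})$ for some $\epsilon''>0$.

Up to $o_p(n^{-1/2})$, the error is therefore the centered average over part 1 of $F_n(X_i)$, where $F_n(x)=\int_{\cL_{\wh f}}K_{r_J}(y-x)\,dy$. The volume of the symmetric difference of $\cL_{\wh f}$ and $\cL$ tends to zero in probability, so $\|F_n-\mathbf 1_{\cL}\|_2\to0$ in probability. As $f$ is bounded and $F_n$ is independent of part 1, we may replace $F_n$ by $\mathbf 1_{\cL}$. The central limit theorem finishes the proof.
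\end{proof}

\begin{proof}[Proof of Theorem~\ref{bandwidth}]
The functionals $A$ and $b$ are surface integrals with $k=\nu$ and $k=1$. Both are bounded above and away from zero on $\cF^+$. For $A$,
\[
\Phi_1=\frac{2\,(\sum_i\partial_i^\nu f_0)\sum_i\bn_i^\nu}{\|\nabla f_0\|},\qquad \Phi_2=\frac{2\,(\sum_i\bn_i^\nu)^2}{\|\nabla f_0\|}.
\]
Since $\nu$ is even and $A(f_0)>0$, neither vanishes identically. The class $\cF^+$ contains a $C^\nu$ neighborhood of $f_0$ in $\cF$, so the minimax rate for $A$ over $\cF^+$ is the one in Theorem~\ref{examples}. By Theorem~\ref{upper} and \eqref{m3}, $b$ has an estimator $\wh b$ whose risk is smaller by a power of $n$.

For the upper bound, project the estimators of $A$ and $b$ onto their ranges and insert them in \eqref{hopt}. For the lower bound, take any selector $\wh h$. Project it onto the smallest closed interval containing $h_{\rm opt}(\cF^+)$, which does not increase its error, and set $\wh A=C\wh b/(n\wh h^{d+2\nu})$. Then
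\[
|\wh A-A(f)|\lesssim|\wh h/h_{\rm opt}(f)-1|+|\wh b-b(f)|,
\]
so the lower bound for $A$ passes to $\wh h$. Finally, $\beta/(2\beta+d)>4/(4\beta+d+1)$ when $\beta\ge4$.
\end{proof}

\section{Appendix}

The following lemma is a version of the method of two priors with matching moments. We include a proof for the form used above.

\begin{lemma}\label{priors}
Assume (G1), and let $L\ge1$ be an integer. Let $f_*$ be smooth. Let $g_1,\dots,g_N$ be smooth, with integral zero and with disjoint compact supports in $\{f_*\ge c/2\}$. Suppose that $f_\theta=f_*+\sum_i\theta_ig_i\in\cF$ for all $\theta\in[0,L]^N$. Put
\[
T_i(t)=T(f_*+tg_i)-T(f_*),\qquad \mathsf D^LT_i=\sum_{t=0}^L(-1)^{L-t}\binom LtT_i(t).
\]
Let $\pi_0$ and $\pi_1$ be the Binomial$(L,1/2)$ law conditioned to be even and odd. There is $c_L>0$, depending only on $L$ and $c$, such that if $N(n\max_i\|g_i\|_2^2)^L\le c_L$, then
\[
R_n\ge2^{-L-1}\Big|\sum_i\mathsf D^LT_i\Big|-\max_{\iota=0,1}\Big(\sum_i\operatorname{Var}_{\pi_\iota}T_i\Big)^{1/2}.
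\]
\end{lemma}

\begin{proof}
By (G1), the derivative of $T(f_\theta)$ in $\theta_i$ depends only on $f_\theta$ near $\supp g_i$, and so only on $\theta_i$. Hence $T(f_\theta)=T(f_*)+\sum_iT_i(\theta_i)$. Draw the $\theta_i$ independently from $\pi_\iota$. Let $P_\iota$ be the resulting law of the sample and $\mu_\iota$ the mean of $T(f_\theta)$. Then $|\mu_0-\mu_1|=2^{1-L}|\sum_i\mathsf D^LT_i|$.

The set $\supp g_i$ has the same probability $p_i$ under every $f_\theta$. The numbers $n_i$ of observations in these sets therefore have the same law under $P_0$ and $P_1$, and given these numbers the sets carry independent data. Let $q_\iota$ be the density of the $n_i$ observations in $\supp g_i$ under $P_\iota$, and $q_*$ their density under $f_*$. Since $\pi_0(\{0\})=2^{1-L}$, we have $q_0\ge2^{1-L}q_*$.

The moments of $\pi_0$ and $\pi_1$ agree up to order $L-1$, and those of order $j$ differ by at most $L^j$. Expand $\prod(1+\theta_ig_i/f_*)$, the product being over the $n_i$ observations. Its terms are orthogonal under $q_*$, so with $\chi_i=\int g_i^2/f_*$,
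\[
\int\frac{(q_1-q_0)^2}{q_0}\le2^{L-1}\sum_{j\ge L}\binom{n_i}jL^{2j}\Big(\frac{\chi_i}{p_i}\Big)^j .
\]
The squared Hellinger distance is at most the $\chi^2$ divergence and is subadditive over independent components. Since $\E\binom{n_i}j\le(np_i)^j/j!$, the squared Hellinger distance between $P_0$ and $P_1$ is at most
\[
2^{L-1}\sum_i\sum_{j\ge L}\frac{(L^2n\chi_i)^j}{j!}.
\]
For small $c_L$ this makes the total variation distance at most $1/2$. Every estimator then satisfies
\[
\E_{P_0}|\wh T-\mu_0|+\E_{P_1}|\wh T-\mu_1|\ge\tfrac12|\mu_0-\mu_1| .
\]
Each expectation is at most the maximal risk of $\wh T$ plus the standard deviation of $T(f_\theta)$ under the corresponding prior.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bickel, P. J. and Ritov, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. \emph{Sankhy\=a A} 50, 381--393.
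\item Birg\'e, L. and Massart, P. (1995). Estimation of integral functionals of a density. \emph{Ann. Statist.} 23, 11--29.
\item Butucea, C., Mougeot, M. and Tribouley, K. (2007). Functional approach for excess mass estimation in the density model. \emph{Electron. J. Stat.} 1, 449--472.
\item Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.
\item Chen, X. and Gao, W. Y. (2026). Thin sets are not equally thin: minimax learning of submanifold integrals. arXiv:2507.12673, version of March 2026.
\item Cuevas, A., Fraiman, R. and Rodr\'iguez-Casal, A. (2007). A nonparametric approach to the estimation of lengths and surface areas. \emph{Ann. Statist.} 35, 1031--1051.
\item Doss, C. R. and Weng, G. (2018). Bandwidth selection for kernel density estimators of multivariate level sets and highest density regions. \emph{Electron. J. Stat.} 12, 4313--4376.
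\item Hall, P. and Marron, J. S. (1991). Lower bounds for bandwidth selection in density estimation. \emph{Probab. Theory Related Fields} 90, 149--173.
\item Hall, P., Sheather, S. J., Jones, M. C. and Marron, J. S. (1991). On optimal data-based bandwidth selection in kernel density estimation. \emph{Biometrika} 78, 263--269.
\item Kerkyacharian, G. and Picard, D. (1996). Estimating nonquadratic functionals of a density using Haar wavelets. \emph{Ann. Statist.} 24, 485--507.
\item Koltchinskii, V. and Li, M. (2023). Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.
\item Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.
\item M\"uller, D. W. and Sawitzki, G. (1991). Excess mass estimates and tests for multimodality. \emph{J. Amer. Statist. Assoc.} 86, 738--746.
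\item Nemirovski, A. (2000). Topics in non-parametric statistics. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1998)}, Lecture Notes in Math. 1738. Springer.
\item Polonik, W. (1995). Measuring mass concentrations and estimating density contour clusters: an excess mass approach. \emph{Ann. Statist.} 23, 855--881.
\item Qiao, W. (2020). Asymptotics and optimal bandwidth for nonparametric estimation of density level sets. \emph{Electron. J. Stat.} 14, 302--344.
\item Qiao, W. (2021). Nonparametric estimation of surface integrals on level sets. \emph{Bernoulli} 27, 155--191.
\item Rinaldo, A. and Wasserman, L. (2010). Generalized density clustering. \emph{Ann. Statist.} 38, 2678--2722.
\item Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2, 335--421.
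\item Samworth, R. J. and Wand, M. P. (2010). Asymptotics and optimal bandwidth selection for highest density region estimation. \emph{Ann. Statist.} 38, 1767--1792.
\end{list}

\end{document}
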